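\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\sigma}
\newcommand{\core}{\pi_0^{\sigma}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Step}{\operatorname{Step}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The strong cores of \\ finitely generated difference algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a difference field and let $\core(R)$ be the strong core of a difference algebra $R$ over $k$. We characterize the strong cores of finitely generated difference algebras: they are the unions of strongly $\s$-\'etale algebras that have countable dimension, and one generator always suffices. In particular, the finiteness conjecture of Toma\v{s}i\'c and Wibmer fails over every $k$. For finitely presented $R$ we prove that the spectrum of $\core(R)$ has finite Cantor--Bendixson rank and we determine the possible spaces of difference connected components. Over $\Q$, it is undecidable whether such a strong core is finite-dimensional.
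\end{abstract}

\section{Introduction}

The \'etale subalgebras of a finitely generated commutative algebra over a field are all contained in a largest one, whose spectrum is the scheme of connected components. In \cite{TW}, Toma\v{s}i\'c and Wibmer single out a class of difference algebras ``whose role in the study of difference equations is analogous to the role of \'etale algebras in the study of algebraic equations''. They use it to define the {\em strong core} of a difference algebra, with applications to Babbitt's decomposition of difference field extensions \cite{Babbitt} and to the connected components of difference algebraic groups. They show that the strong core commutes with tensor products and with extension of the base field. The analogue of the finiteness property above is left as a conjecture.

Let us recall the terminology of \cite{Levin,TW}. Rings are commutative, and a {\em $\s$-ring} is a ring equipped with an endomorphism $\s$. An element $a$ is {\em constant} if $\s a=a$, and {\em periodic} if $\s^n a=a$ for some $n\geq 1$. We fix an arbitrary $\s$-field $k$. A $k$-$\s$-algebra is {\em $\s$-generated} by a tuple $x$ if it is generated as a $k$-algebra by $x,\s x,\s^2x,\dots$. We write $C\{x\}$ for the $\s$-algebra over $C$ freely $\s$-generated by $x$, and $[F]$ for the ideal generated by all $\s^if$ with $f\in F$ and $i\geq 0$. The {\em finitely $\s$-presented} algebras are those of the form $k\{x\}/[F]$ with $x$ and $F$ finite.

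A $k$-$\s$-algebra $E$ is {\em strongly $\s$-\'etale} if it is a finite product of finite separable extensions of $k$ and $\s(E)$ spans $E$ over $k$. The second condition says that $\s$ sends bases to bases, so this agrees with Definition~1.7 in \cite{TW} by Proposition~1.2 there. These algebras are closed under tensor products and quotients (Lemma~1.15 loc.~cit.). Hence the strongly $\s$-\'etale subalgebras of a $k$-$\s$-algebra $R$ form a directed family. Its union is the strong core $\core(R)$.

Conjecture~1.19 in \cite{TW} asserts that if $R$ is finitely $\s$-generated then $\core(R)$ is strongly $\s$-\'etale or, equivalently, finite-dimensional. It is proved in that paper for $k$-$\s$-Hopf algebras.

Our aim is to determine which algebras actually occur as strong cores. Let $P$ be a $k$-$\s$-algebra such that $P=\core(P)$, and compare the conditions below. (Finite sets count as countable.)
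\begin{enumerate}
\item $P$ is finite-dimensional.
\item $P$ is the strong core of a finitely $\s$-presented algebra.
\item $P$ is the strong core of a finitely $\s$-generated algebra.
\item $P$ has countable dimension.
\end{enumerate}
Each item clearly implies the next, and the conjecture says that the first three are equivalent. We show that the last two are equivalent (Corollary~\ref{CorClassification}) and that, over every $k$, the other two implications are strict. We also show that the second item retains a weak form of finiteness (Proposition~\ref{PropScattered}). This is not a full characterization of that item, but it suffices to classify the resulting spaces of components (Corollary~\ref{CorComponents}), and to prove the conjecture for finitely $\s$-presented algebras with finitely many constant idempotents (Corollary~\ref{CorCriterion}).

\begin{remark}
Some of the ingredients have well-known antecedents. The coding of a rotation in Section~\ref{SecRotation} is that of Morse and Hedlund \cite{MH}. Storing countably many generators as scattered values of one function is a device from the embedding theorems for groups \cite{NN}. The solutions of a first-order system are treated as paths in an algebraic correspondence in \cite{OPS}. The use of difference equations to simulate piecewise polynomial maps, and so to obtain undecidability results, is due to Pogudin, Scanlon and Wibmer \cite{PSW}.
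\end{remark}

The constant idempotents of a $\s$-ring $R$ form a Boolean algebra. We denote its Stone space by $\Comp(R)$ and think of it as the space of difference connected components of $R$. The facts in the next lemma are essentially contained in Section~1 of \cite{TW}.

\begin{lemma}\label{LemBasic}
Let $P=\core(R)$. Then $\s$ is injective on $P$, every idempotent of $P$ is periodic, and every constant idempotent of $R$ lies in $P$. If $P$ has countable dimension then it is the union of an increasing sequence of strongly $\s$-\'etale subalgebras, and so it has countably many idempotents.
\end{lemma}
\begin{proof}
On a strongly $\s$-\'etale algebra, $\s$ sends bases to bases. So it is injective, and it permutes the finitely many idempotents. If $u$ is a constant idempotent then $ku+k(1-u)$ is strongly $\s$-\'etale. The last assertion follows from directedness.
\end{proof}

Being a directed union of finite products of fields, $P$ is von Neumann regular. So all its primes are minimal, and $\Spec P$ is the Stone space of its Boolean algebra of idempotents. By Lemma~\ref{LemBasic}, $\fm\mapsto\s^{-1}\fm$ is a homeomorphism of $\Spec P$ for which every clopen subset is periodic, and there is a continuous surjection $\Spec P\rightarrow\Comp(R)$.

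We will need a way to adjoin an element with prescribed local values without altering the strong core.

\begin{lemma}\label{LemPinning}
Let $C$ be a $k$-$\s$-algebra, let $(u_m)_{m\in\N}$ be pairwise orthogonal idempotents of $C$, and let $(c_m)_{m\in\N}$ be elements of $C$. If
$$R=C\{x\}/[\,u_m(x-c_m) : m\in\N\,]$$
then $C\rightarrow R$ is injective and $\core(R)=\core(C)$.
\end{lemma}
\begin{proof}
As a $C$-algebra, $R$ is the colimit of the sequence of algebras
$$R_N=C[x_0,\dots,x_N]/\big(\s^i(u_m)(x_i-\s^ic_m) : i,m\leq N\big).$$
The idempotents $\s^iu_m$ with $i,m\leq N$ decompose $C$ as a finite product of rings $D$ in which each of them is $0$ or $1$. By orthogonality, for fixed $D$ and $i$ at most one $\s^iu_m$ equals $1$. Hence the corresponding factor of $R_N$ is a polynomial ring $D[X]$ in some of the variables. So every $C\rightarrow R_N$ is injective, and so is $C\rightarrow R$.

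Every element of $\core(R)$ is a root of a separable polynomial $p$ over $k$. It therefore comes from a root of $p$ in some $R_N$. Write the component of this root in $D[X]$ as $c+h$, where $c\in D$ is the constant term. Then $p(c)=0$, so $p'(c)$ is invertible, and
$$0=p(c+h)=h\,(p'(c)+hg)$$
for some $g\in D[X]$. The second factor is invertible in $D[[X]]$, so $h=0$. Thus $\core(R)\subseteq C$, and the equality follows.
\end{proof}

\section{Step functions over an irrational rotation}\label{SecRotation}

Fix an irrational number $\alpha$ with $1/3<\alpha<2/3$. Let $\T=\mathbb{R}/\Z$ and let $S\subseteq\T$ be the dense subset $\{-i\alpha : i\in\N\}$. For brevity, an {\em arc} is a positively oriented half-open interval $[s,s')$ in $\T$ with distinct endpoints $s,s'\in S$. If $V$ is an arc then so is $V-\alpha$.

For a $k$-$\s$-algebra $A$, let $\Step(A)$ be the ring of functions $\T\rightarrow A$ that are constant on each member of some finite partition of $\T$ into arcs. It is a $k$-$\s$-algebra with
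$$(\s f)(t)=\s(f(t+\alpha)).$$
We identify $A$ with the subalgebra of functions that do not depend on $t$. The ring $\Step(A)$ is generated by $A$ and the characteristic functions $1_V$ of arcs, and $\s 1_V=1_{V-\alpha}$.

\begin{lemma}\label{LemStepCore}
For every $k$-$\s$-algebra $A$, $\core(\Step(A))=\core(A)$.
\end{lemma}
\begin{proof}
Let $E\subseteq\Step(A)$ be strongly $\s$-\'etale, and let $v_t:E\rightarrow A$ be the $k$-linear map given by evaluation at $t$. Since $E$ is finite-dimensional, $t\mapsto v_t$ is constant on the members of a finite partition into arcs. In particular, the set $H=\{v_t : t\in\T\}$ is finite.

For $f\in E$ we have $v_t(\s f)=\s(v_{t+\alpha}f)$. As $\s(E)$ spans $E$, the map $v_{t+\alpha}$ determines $v_t$. So $v_{t+\alpha}\mapsto v_t$ is a well-defined surjection $H\rightarrow H$, and hence a permutation of some finite order $n$. That is, $v_{t+n\alpha}=v_t$ for all $t$. Every orbit of the rotation by $n\alpha$ meets every arc, so $v_t$ does not depend on $t$. In other words, $E\subseteq A$.
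\end{proof}

Let $I=[-\alpha,0)$ and let $e=1_I$.

\begin{lemma}\label{LemArcs}
The characteristic function of every arc lies in the subring generated by $e,\s e,\s^2e,\dots$.
\end{lemma}
\begin{proof}
We have $e(t)=\lfloor t+\alpha\rfloor-\lfloor t\rfloor$. So, for $i>j\geq 0$,
$$\sum_{l=j}^{i-1}(\s^le)(t)=\lfloor t+i\alpha\rfloor-\lfloor t+j\alpha\rfloor=\lfloor(i-j)\alpha\rfloor+1_{[-i\alpha,-j\alpha)}(t).$$
This is an identity of integer-valued functions, so it holds in every $\Step(A)$. The remaining arcs are the complements of these.
\end{proof}

The next result shows that $e$ can be recovered from any element that agrees with it outside a suitable small arc.

\begin{lemma}\label{LemMajority}
There are an arc $W$, integers $p,q\geq 1$ and a polynomial $\mu$ with integer coefficients such that, in every $\s$-ring $R$ containing $\Step(A)$ as a $\s$-subring,
$$(1-1_W)(x-e)=0\quad\text{implies}\quad\mu(x,\s^px,\s^qx)=e.$$
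\end{lemma}
\begin{proof}
Let $\mu(a,b,c)=ab+bc+ca-2abc$. It is symmetric, and it satisfies $\mu(0,0,c)=0$ and $\mu(1,1,c)=1$ identically in $c$. Choose $p$ and $q$ such that $p\alpha\equiv\delta$ and $q\alpha\equiv-\delta'$ modulo $1$, with $0<\delta,\delta'<1/100$. Both $I$ and its complement are longer than $1/3$, so $e(t)$ agrees with at least one of $e(t+\delta)$ and $e(t-\delta')$. Therefore $\mu(e,\s^pe,\s^qe)=e$.

Let $W$ be an arc in the middle third of $I$, shorter than both $\delta$ and $\delta'$. The arcs $W$, $W-\delta$ and $W+\delta'$ are pairwise disjoint, and the functions $e$, $\s^pe$ and $\s^qe$ equal $1$ on all of them. These three arcs and the complement of their union decompose $R$ as a product of four rings, and we check the equation in each factor.

The hypothesis implies that $x=e$ outside $W$, that $\s^px=\s^pe$ outside $W-\delta$, and that $\s^qx=\s^qe$ outside $W+\delta'$. So, in each of the first three factors, two of the arguments of $\mu$ equal $1$, and so does $e$. In the fourth factor, $\mu(x,\s^px,\s^qx)=\mu(e,\s^pe,\s^qe)=e$.
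\end{proof}

We may now use the values of $x$ inside $W$ to store generators of $A$.

\begin{proposition}\label{PropEmbedding}
Let $A$ be the union of a sequence of $k$-$\s$-subalgebras $A_n$, each finitely generated as a $k$-algebra and spanned by $\s(A_n)$. Then $A$ embeds in a $k$-$\s$-algebra $R$ which is $\s$-generated by one element and satisfies $\core(R)=\core(A)$.
\end{proposition}
\begin{proof}
Let $W$ be as in Lemma~\ref{LemMajority}, and choose pairwise disjoint non-empty open intervals $J_n\subseteq W$. Let $b_{n,1},\dots,b_{n,d_n}$ generate the $k$-algebra $A_n$, with $d_n\geq 1$. Since $\s(A_n)$ spans $A_n$, the elements $\s^ib_{n,1},\dots,\s^ib_{n,d_n}$ also generate $A_n$, for every $i\in\N$.

Choose natural numbers $l_{n,1}<\dots<l_{n,d_n}$ such that $-l_{n,j}\alpha\in J_n$. Then choose an arc $U_n=[0,s_n)$ so short that the arcs $V_{n,j}=U_n-l_{n,j}\alpha$ are pairwise disjoint and contained in $J_n$. Let $R$ be the quotient of $\Step(A)\{x\}$ by the relations
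$$(1-1_W)(x-e)=0,\qquad 1_{V_{n,j}}\big(x-\s^{l_{n,j}}b_{n,j}\big)=0\quad\text{for all $n$ and $j$},$$
and their transforms under $\s$. The idempotents $1-1_W$ and $1_{V_{n,j}}$ are pairwise orthogonal. So, by Lemmas~\ref{LemPinning} and~\ref{LemStepCore}, we have $A\subseteq\Step(A)\subseteq R$ and $\core(R)=\core(A)$.

Let $R'\subseteq R$ be the $k$-$\s$-subalgebra $\s$-generated by $x$. By Lemmas~\ref{LemMajority} and~\ref{LemArcs}, it contains the characteristic functions of all arcs. To conclude that $R'=R$ it is enough to show that it contains every $A_n$.

Fix $n$ and let $i\geq l_{n,d_n}$. Applying $\s^{i-l_{n,j}}$ to the relation indexed by $(n,j)$ gives
$$1_{U_n-i\alpha}\cdot\s^ib_{n,j}=1_{U_n-i\alpha}\cdot\s^{i-l_{n,j}}x\ \in\ R'.$$
This holds for every $j$, so $1_{U_n-i\alpha}\cdot A_n\subseteq R'$. The interiors of the arcs $U_n-i\alpha$ with $i\geq l_{n,d_n}$ cover $\T$. By compactness, finitely many of these arcs cover $\T$. Let $w_1,\dots,w_r$ be their characteristic functions. Then, for every $a\in A_n$,
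$$a=\sum_{h=1}^{r}(1-w_1)\cdots(1-w_{h-1})\,w_ha$$
lies in $R'$.
\end{proof}

Applying this to unions of strongly $\s$-\'etale algebras we get the announced characterization.

\begin{corollary}\label{CorClassification}
For a $k$-$\s$-algebra $P$ the following conditions are equivalent:
\begin{enumerate}
\item $P$ is isomorphic to the strong core of an algebra $\s$-generated by one element,
\item $P$ is isomorphic to the strong core of a finitely $\s$-generated algebra,
\item $P=\core(P)$ and $P$ has countable dimension.
\end{enumerate}
\end{corollary}
\begin{proof}
The first item trivially implies the second. The second implies the third because finitely $\s$-generated algebras have countable dimension. If the third holds then Lemma~\ref{LemBasic} allows us to apply Proposition~\ref{PropEmbedding} with $A=P$.
\end{proof}

For example, let $X$ be a metrizable Stone space, and let $P$ be the algebra of locally constant functions $X\rightarrow k$, with $\s$ acting on the values. Then $P$ is a countable union of strongly $\s$-\'etale algebras of the form $k^m$, and all its idempotents are constant. Together with Lemma~\ref{LemBasic}, this gives the following.

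\begin{corollary}\label{CorAllStone}
The spaces $\Comp(R)$ with $R$ finitely $\s$-generated over $k$ are, up to homeomorphism, exactly the metrizable Stone spaces.
\end{corollary}

The conjecture can also fail when there is only one component. Take $k=\Q$ and $P=\overline{\Q}$, with $\s$ the identity. Corollary~\ref{CorClassification} gives an algebra with one $\s$-generator whose strong core is $\overline{\Q}$, so it has no constant idempotents other than $0$ and $1$. Its quotient by a maximal proper $\s$-stable ideal still contains $\overline{\Q}$, so there are even counterexamples with no non-trivial $\s$-stable ideals.

\section{A remark about roots of unity}

The construction above imposes infinitely many relations. If we only want the strong core to be infinite-dimensional then three are enough. In this section and in the last one we use that two idempotents of a ring are equal if they have the same image under every ring homomorphism to a field. These homomorphisms are not required to respect $\s$.

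\begin{proposition}\label{PropThreeEquations}
The finitely $\s$-presented algebra
$$R=k\{q,x,z\}/\big[\,\s q-q,\ \ \s x-qx,\ \ (x-1)(1-(x-1)z)\,\big]$$
has infinitely many constant idempotents.
\end{proposition}
\begin{proof}
By the third relation, $\epsilon=1-(x-1)z$ is idempotent. Let $\phi$ be a ring homomorphism from $R$ to a field. As $\s^ix=q^ix$, the value $\phi(\s^i\epsilon)$ is $1$ if $\phi(q^ix)=1$, and it is $0$ otherwise. For $n\geq 1$ consider the idempotent
$$u_n=1-\prod_{i=0}^{n-1}\big(1-\s^i(\epsilon)\,\s^{i+n}(\epsilon)\big).$$
Then $\phi(u_n)=1$ if and only if $\phi(q^ix)=\phi(q^{i+n}x)=1$ for some $i<n$. This happens exactly when $\phi(q)^n=1$ and $\phi(x)$ is a power of $\phi(q)$. Replacing $\phi$ with $\phi\s$ leaves $\phi(q)$ fixed and multiplies $\phi(x)$ by $\phi(q)$, so it does not affect the condition. Hence $\s u_n=u_n$.

Let $\ell$ be a prime different from the characteristic of $k$, and let $\zeta\in\overline{k}$ have order $\ell$. There is a $k$-algebra homomorphism $\phi:R\rightarrow\overline{k}$ that sends $\s^iq$ to $\zeta$, sends $\s^ix$ to $\zeta^i$, and sends $\s^iz$ to $(\zeta^i-1)^{-1}$ if $\zeta^i\neq 1$ and to $0$ otherwise. It satisfies $\phi(u_n)=1$ if and only if $\ell$ divides $n$. So the idempotents $u_\ell$ are pairwise distinct.
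\end{proof}

On the other hand, finite presentation does restrict the strong core severely, as we show next.

\section{Strong cores of finitely presented algebras}

For a topological space $X$, let $X'$ be the closed subspace of non-isolated points. Put $X^{(0)}=X$ and $X^{(j+1)}=(X^{(j)})'$. We say that $X$ has {\em finite rank} if $X^{(j)}$ is empty for some $j\in\N$. The following fact is standard.

\begin{lemma}\label{LemDerivative}
If $g:Y\rightarrow Z$ is a continuous surjection of compact Hausdorff spaces then $Z^{(j)}\subseteq g(Y^{(j)})$ for every $j\in\N$.
\end{lemma}
\begin{proof}
Assume the inclusion for $j$ and let $z\notin g(Y^{(j+1)})$. Choose a closed neighbourhood $V$ of $z$ that misses $g(Y^{(j+1)})$. Then $g^{-1}V\cap Y^{(j)}$ is compact and discrete, hence finite. So $V\cap Z^{(j)}$ is finite and $z\notin Z^{(j+1)}$.
\end{proof}

For the next two results let $R$ be finitely $\s$-presented and let $P=\core(R)$. After adding finitely many transforms of the generators to the list of generators, we may assume that
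$$R=k\{x\}/[F]\quad\text{with}\quad x=(x_1,\dots,x_n)\quad\text{and}\quad F\subseteq k[x,\s x].$$

Let $R^*$ be the colimit of $R\xrightarrow{\s}R\xrightarrow{\s}\cdots$, and define the field $k^*$ in the same way. Then $\s$ is an automorphism of $R^*$, and
$$R^*=k^*[\s^ix : i\in\Z]/(\s^iF : i\in\Z).$$
Since $\s$ is injective on $P$, we may regard $P$ as a subring of $R^*$. Let $B$ be the polynomial ring $k^*[x]$, and let
$$R^-=k^*[\s^ix : i\leq 0]/(\s^iF : i<0),\qquad R^+=k^*[\s^ix : i\geq 0]/(\s^iF : i\geq 0).$$
Comparing presentations, we see that $R^*=R^-\otimes_BR^+$. Let $Y\subseteq\Spec B$ be the image of $\Spec R^*$, and write $\kappa(\fq)$ for the residue field of $B$ at $\fq$.

\begin{lemma}\label{LemPastFuture}
For every $\fq\in Y$ there is a $k$-algebra homomorphism $\rho_{\fq}:P\rightarrow\kappa(\fq)$ such that $\ker\rho_{\fq}=\fp\cap P$ for every prime $\fp$ of $R^*$ lying over $\fq$.
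\end{lemma}
\begin{proof}
Clearly, $P$ is contained in the image of $R^+\rightarrow R^*$. Let $E\subseteq P$ be strongly $\s$-\'etale. Being finite-dimensional, it lies in the image of $k[x,\dots,\s^Nx]$ for some $N$. Then $\s^{-N}E$ lies in the image of $R^-\rightarrow R^*$. But $\s^NE\subseteq E$, so $E\subseteq\s^{-N}E$. Hence $P$ is contained in the image of $R^-$ too.

Let $\kappa=\kappa(\fq)$. The algebra
$$R^*\otimes_B\kappa=(R^-\otimes_B\kappa)\otimes_{\kappa}(R^+\otimes_B\kappa)$$
is non-zero because $\fq\in Y$. In a tensor product of two non-zero algebras over a field, the two factors intersect in that field. So $P\rightarrow R^*\otimes_B\kappa$ takes its values in $\kappa$, and this defines $\rho_{\fq}$. If $\fp$ lies over $\fq$ then the map from $R^*$ to the residue field at $\fp$ factors through $R^*\otimes_B\kappa$, by a map that is injective on $\kappa$. So $\fp\cap P=\ker\rho_{\fq}$.
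\end{proof}

Intuitively, an element of the strong core is a function both of the past and of the future of a solution, so it is a function of the present.

\begin{proposition}\label{PropScattered}
With the notation above:
\begin{enumerate}
\item $(\Spec P)^{(n+1)}$ is empty,
\item for every prime $\fm$ of $P$ there is an $m\geq 1$ such that $\s^{-m}\fm=\fm$,
\item for every prime $\fm$ of $P$, the field $P/\fm$ is finite over $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Give all spectra the constructible topology. This makes them compact Hausdorff, and ring homomorphisms induce continuous maps \cite{Hochster}. On $Z=\Spec P$ it agrees with the usual topology.

The map $\Spec R^*\rightarrow Z$ is surjective, because $P\subseteq R^*$ and the primes of $P$ are minimal. By Lemma~\ref{LemPastFuture} it factors as
$$\Spec R^*\longrightarrow Y\xrightarrow{\ g\ }Z,\qquad g(\fq)=\ker\rho_{\fq}.$$
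The first map is a continuous surjection of compact Hausdorff spaces, and hence a quotient map. So $g$ is a continuous surjection.

We claim that $\dim B/\fq\geq j$ for every $\fq\in Y^{(j)}$. Assume this for $j$, and let $\fq\in Y^{(j)}$ satisfy $\dim B/\fq=j$. Since $B$ is Noetherian, the primes containing $\fq$ form a clopen set. It meets $Y^{(j)}$ only in $\fq$, so $\fq\notin Y^{(j+1)}$. This proves the claim by induction. As $\dim B=n$, the space $Y^{(n+1)}$ is empty, and Lemma~\ref{LemDerivative} gives the first item.

Let $\fm\in Z$. By the first item, there are $j\in\N$ and a clopen $V\subseteq Z$ such that $V\cap Z^{(j)}=\{\fm\}$. The homeomorphism $\s^{-1}$ of $Z$ preserves $Z^{(j)}$, and some power $\s^{-m}$ with $m\geq 1$ preserves $V$. So $\s^{-m}\fm=\fm$.

Finally, $\tau=\s^m$ induces endomorphisms of $L=P/\fm$ and of $L\otimes_kk^*$. The field $L$ is the directed union of the images of the strongly $\s$-\'etale subalgebras of $P$. These are finite separable extensions of $k$ on which $\tau$ sends bases to bases. It follows that $L\otimes_kk^*$ is a directed union of \'etale $k^*$-algebras, and that $\tau$ is injective on it. Every element of $L\otimes_kk^*$ is sent into $L\otimes 1$ by some power of $\tau$. So every idempotent is sent to $0$ or $1$, and hence equals $0$ or $1$. Therefore $L\otimes_kk^*$ is a field, algebraic over $k^*$. If $\fm=g(\fq)$ then $\rho_{\fq}$ embeds this field in $\kappa(\fq)$, which is finitely generated over $k^*$. So $[L:k]=[L\otimes_kk^*:k^*]$ is finite.
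\end{proof}

It follows that the example with strong core $\overline{\Q}$ has no finitely presented counterpart.

\begin{corollary}\label{CorCriterion}
If $R$ is finitely $\s$-presented then $\core(R)$ is finite-dimensional if and only if $R$ has finitely many constant idempotents.
\end{corollary}
\begin{proof}
The condition is necessary by Lemma~\ref{LemBasic}. Conversely, assume that it holds, and let $Z=\Spec\core(R)$. By Proposition~\ref{PropScattered}, the orbit of an isolated point of $Z$ is finite. So it is an invariant clopen set, and it determines a constant idempotent. Hence $Z$ has finitely many isolated points. These are dense because $Z$ has finite rank, so $Z$ is finite. Then $\core(R)$ is the product of its finitely many residue fields, and each of them is finite over $k$.
\end{proof}

We can also say exactly what replaces Corollary~\ref{CorAllStone}. Recall the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}: if two countable compact Hausdorff spaces have $r$-th derivatives of the same finite non-zero cardinality then they are homeomorphic.

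\begin{corollary}\label{CorComponents}
The spaces $\Comp(R)$ with $R$ finitely $\s$-presented over $k$ are, up to homeomorphism, exactly the countable compact Hausdorff spaces of finite rank.
\end{corollary}
\begin{proof}
Such a $\Comp(R)$ is a continuous image of $\Spec\core(R)$, so it has finite rank by Proposition~\ref{PropScattered} and Lemma~\ref{LemDerivative}. It is second countable by Lemma~\ref{LemBasic}. Being a finite union of discrete subspaces, it is countable.

For the converse, the zero algebra gives the empty space. So it is enough to find, for all $r\geq 0$ and $m\geq 1$, a finitely $\s$-presented algebra whose space of components has exactly $m$ points in its $r$-th derivative.

Let $R$ be the algebra in Proposition~\ref{PropThreeEquations} and let $X=\Comp(R)$. Since $X$ is infinite and compact, $X'$ is non-empty. So is $(X^r)^{(r)}$, which contains $(X')^r$. The tensor power $Q=R^{\otimes r}$ is finitely $\s$-presented. The canonical map $\Comp(Q)\rightarrow X^r$ is surjective, because a tensor product of non-zero idempotents is non-zero. By Lemma~\ref{LemDerivative}, $\Comp(Q)^{(r)}$ is non-empty and, having finite rank, it has an isolated point. So there is a constant idempotent $u\in Q$ whose clopen set meets $\Comp(Q)^{(r)}$ in exactly one point. That clopen set is the space of components of $Q/[1-u]$. Hence $(Q/[1-u])\otimes_kk^m$, with $\s$ acting coordinatewise on $k^m$, is as required.
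\end{proof}

In particular, the locally constant functions on the Cantor space form the strong core of a finitely $\s$-generated algebra, but not of a finitely $\s$-presented one.

\section{A remark about Hilbert's tenth problem}

We finish by showing that the condition in Corollary~\ref{CorCriterion} cannot be tested algorithmically. Let $k=\Q$.

\begin{lemma}\label{LemCounter}
From a polynomial $f\in\Z[t_1,\dots,t_r]$ with $r\geq 1$ one can compute a finite presentation of a $\Q$-$\s$-algebra $R_f$ which has finitely many constant idempotents if and only if $f$ has finitely many zeros in $\N^r$.
\end{lemma}
\begin{proof}
Take $\s$-generators $x,w,z$ and $t_j,e_j$ for $j\in\Z/r$. Put $c=\sum_je_jt_j$ and $\epsilon=1-(x-c)z$. Impose that the $e_j$ are orthogonal idempotents with sum $1$, and that
\begin{gather*}
\s t_j=t_j,\qquad f(t)=0,\qquad (x+1)w=1,\qquad (x-c)\epsilon=0,\qquad z\epsilon=0,\\
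\s x=(1-\epsilon)(x+1),\qquad \s e_j=(1-\epsilon)e_j+\epsilon e_{j-1}.
\end{gather*}
Then $\epsilon$ is idempotent. Let $K$ be a field of characteristic $0$, and call a pair $(j,\xi)\in\Z/r\times K$ with $\xi\neq-1$ a {\em state}. A ring homomorphism $\phi:R_f\rightarrow K$ amounts to a zero $a=\phi(t)$ of $f$ together with a {\em run}, that is, a sequence of states $(j_i,\xi_i)_{i\in\N}$ that obeys the rule
$$(j,\xi)\ \longmapsto\ \begin{cases}(j+1,0)&\text{if }\xi=a_j,\\ (j,\xi+1)&\text{otherwise.}\end{cases}$$
Here $\phi(\s^ie_{j_i})=1$ and $\phi(\s^ix)=\xi_i$, and the values of $\s^iw$ and $\s^iz$ are forced. Call a step of the first kind a {\em reset}. It occurs at time $i$ exactly when $\phi(\s^i\epsilon)=1$. The homomorphism $\phi\s$ corresponds to the run with its first term removed.

If $a\in\N^r$ then the rule cyclically permutes the set $C_a$ of states $(j,\xi)$ with $\xi\in\{0,\dots,a_j\}$. The rule is injective on states, because $\xi=-1$ is excluded. So a run that meets $C_a$ is contained in it. For arbitrary $a$, between two consecutive resets the index $j$ is fixed and $\xi$ goes from $0$ to $a_j$ in unit steps. Hence, if a run has at least $r+1$ resets then $a\in\N^r$, the run lies in $C_a$, and $a$ can be read off from the times and indices of $r+1$ consecutive resets.

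Let $a\in\N^r$ be a zero of $f$. A run in $C_a$ has at least $r+1$ resets among its first $2|C_a|$ steps. So the condition that $\phi(t)=a$ and the run lies in $C_a$ depends only on the values of the idempotents $\s^i\epsilon$ and $\s^ie_j$ with $i<2|C_a|$. It is therefore equivalent to $\phi(u_a)=1$ for some Boolean combination $u_a$ of these idempotents. The condition holds for $\phi$ if and only if it holds for $\phi\s$, so $u_a$ is constant. The $u_a$ are non-zero and pairwise orthogonal. Thus infinitely many zeros give infinitely many constant idempotents.

For the converse, let $D_j$ be the localization of $\Q[t,x]/(f)$ at all the elements $x+i+1$ and $x+i-t_j$ with $i\in\N$. It is Noetherian, so it has finitely many idempotents. There is a ring homomorphism $R_f\rightarrow D_j$ that fixes $t$ and sends $\s^ie_j$ to $1$, $\s^i\epsilon$ to $0$ and $\s^ix$ to $x+i$. Every $\phi$ whose run has index $j$ and no resets factors through it.

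Let $u$ be a constant idempotent, so that $\phi(u)=\phi(\s^iu)$ for all $i$. If the run of $\phi$ has finitely many resets then $\phi(u)$ is determined by the image of $u$ in one of the $D_j$. Otherwise the run lies in some $C_a$. All runs in $C_a$ are shifts of one another, so in that case $\phi(u)$ depends only on $u$ and $a$. Altogether, $u$ is determined by its images in the rings $D_j$ and by one value in $\{0,1\}$ for each zero of $f$ in $\N^r$. If there are finitely many such zeros then there are finitely many $u$.
\end{proof}

\begin{corollary}\label{CorUndecidable}
No algorithm decides, given a finite presentation of a $\Q$-$\s$-algebra $R$, whether $\core(R)$ is finite-dimensional.
\end{corollary}
\begin{proof}
Regard $f\in\Z[t_1,\dots,t_{r-1}]$ as a polynomial in $r$ variables. It has finitely many zeros in $\N^r$ if and only if it has none in $\N^{r-1}$. By Lemma~\ref{LemCounter} and Corollary~\ref{CorCriterion}, an algorithm as in the statement would decide whether a polynomial with integer coefficients has a zero in the natural numbers. This is impossible by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}.
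\end{proof}

The results above locate the finiteness of components in difference algebra in the relations. A bound on the number of generators imposes only countability on the strong core. A finite presentation makes it a function of finitely many coordinates, and the number of these bounds the Cantor--Bendixson rank of the space of components.

\end{document}
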